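\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\hfree}{\widehat{H_1}^{free}}

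\begin{document}

\title[Blocks of Category $\calo$ from a character inequality]{Blocks of
the BGG Category $\calo$ from a character inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Khare's structure theorem for Category $\calo$
over a discretely graded regular triangular algebra. The theorem
describes when the blocks of $\calo$
(a)~are finite length and self-dual,
(b)~have enough projectives, filtered by Verma modules, and
(c)~are highest weight categories.
The proof rests on one observation: a smallest set of weight vectors that
generates a module under the lowering operators yields a filtration by
highest weight modules, whose multiplicities are dimensions of Hom spaces.
The block decomposition, the Verma filtrations, and BGG Reciprocity all
follow from this, without $\Ext$ groups. The conclusion is also stronger
than the original one: the block decomposition needs none of Khare's
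Conditions (S), and one hypothesis in (b) and (c) can be removed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Bernstein, Gelfand, and Gelfand \cite{BGG} showed that Category $\calo$
over a complex semisimple Lie algebra breaks up into blocks, that each
block has enough projectives, and that these are filtered by Verma modules
with multiplicities given by a reciprocity law. In later terminology
\cite{CPS}, the blocks are highest weight categories. Results of this kind
are now known for many algebras with a triangular decomposition; see
\cite{BS,DGK,GGOR,RW,SS} for a sample. Khare \cite{Kh} proved them for
\textit{regular triangular algebras}, a class that contains Kac--Moody
enveloping algebras, quantum groups, and many generalized Weyl algebras and
infinitesimal Hecke algebras. Since such an algebra may have trivial
center, its blocks are defined by linkage.

The goal of this paper is to reprove the first main theorem of
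\cite[Section 3.3]{Kh} directly from the axioms, by a shorter route. (The
second main theorem there is a separate statement about tensor products,
and is not considered here.)

We know of two ways to obtain linkage blocks without central characters.
The first is to show that $\Ext^1$ vanishes between unlinked modules, and
then to induct along a composition series, as in \cite{Kh}, or along local
composition series, as in \cite{DGK} (see \cite{An} for a recent instance).
The second, based on \cite{RW} and carried out in \cite{Fi}, is to construct
projective covers in truncated categories, prove reciprocity for them, and
deduce the blocks at the end. In both cases one must also show that Verma
filtrations pass to direct summands, and compute their multiplicities. The
present proof is organized as follows.\medskip

\noindent {\bf 1.}
The only substantial step is Proposition \ref{Pkey}. It says that a module
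$M$ has a filtration by highest weight modules in which the highest weight
$\nu$ occurs $\dim \Hom_A(M, M(\nu)^\vee)$ times, where $M(\nu)^\vee$ is the
dual Verma module. Consequently,
\[
\ch M \ \leq \ \sum_\nu \dim \Hom_A(M, M(\nu)^\vee) \cdot \ch M(\nu),
\]
and equality holds exactly when $M$ has a Verma filtration.\medskip

\noindent {\bf 2.}
Both sides of this inequality are additive in $M$, so Verma filtrations
pass to summands. When $M$ is a projective cover, the coefficients on the
right are composition multiplicities, and this is BGG Reciprocity.\medskip

\noindent {\bf 3.}
The same filtration shows that a module with a unique maximal submodule
lies in a single block. A minimal choice of generator produces enough
such submodules to decompose every object. Thus the blocks are obtained
first, with no use of extensions, projectives, or finite length.\medskip

\noindent {\bf 4.}
Because objects of infinite length now decompose as well, a projective can
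be cut out of an induced module whose other summands are arbitrary. This
removes an assumption made in \cite{Kh} on the weights lying between two
weights of a block. Example \ref{Egwa} shows that the gain is real.\medskip

Several ingredients are borrowed. The truncated induced modules in the
proof of Theorem \ref{Tmain}(2) are those of \cite{BGG,RW}, also used in
\cite{Kh}. Recognizing a standard filtration by a character count is
familiar from the theory of good filtrations \cite{Fr,Ma}; a version for
quasi-hereditary algebras appears in \cite[Section 2.3]{KW}. The closest
precedent for point 3 is the argument in \cite{Fi}, where truncated
projective covers play the role of our local submodules. What we
contribute is the derivation of the whole theorem from Proposition
\ref{Pkey}. Apart from the concluding example, the only results quoted
without proof are textbook facts on weight modules and finite-dimensional
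algebras, and the dictionary between highest weight categories and
quasi-hereditary algebras.

\subsection*{Organization of the paper}

Section \ref{Srta} recalls the axioms and their first consequences. In
Section \ref{So} we set up Verma modules and duality, state the main result
(Section \ref{Smain}), and prove it (Section \ref{Sproof}). Section
\ref{Sex} contains the example.

\section{The setting: Regular Triangular Algebras}\label{Srta}

Fix an arbitrary field $\F$. For an $\F$-algebra $H$, a \textit{weight} is
an element of $\widehat{H} := \Hom_{\F\text{-alg}}(H,\F)$. The group
$\Aut(H)$ of $\F$-algebra automorphisms acts on weights by $\theta * \la :=
\la \circ \theta^{-1}$. If $M$ is an $H$-module, and $X$ is a subspace of
an algebra containing $H$, put
\[
M_\la := \{ m \in M : hm = \la(h) m \ \forall h \in H \}, \qquad
X_\theta := \{ x \in X : xh = \theta(h) x \ \forall h \in H \}.
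\]
The elements of $X_\theta$ are \textit{root vectors} with root $\theta$.
We call $M$ a \textit{weight module} if it is the sum of the $M_\la$. This
sum is direct, and submodules and quotients of weight modules are weight
modules.

\begin{definition}[\cite{Kh}]\label{Drta}
A \textit{regular triangular algebra (RTA)} is an $\F$-algebra $A$ with
unital subalgebras $B^\pm$ and $H_0 \subset H_1$, a submonoid $\calq_0^+
\subset \Aut(H_0)$, and an anti-involution $i$, subject to three axioms.
\begin{enumerate}
\item[(RTA1)] Multiplication $B^- \otimes H_1 \otimes B^+ \to A$ is
bijective.

\item[(RTA2)] The set $\calq_0^+ \setminus \{ \id \}$ is closed under
composition. If $\calq_1^+$ is the set of automorphisms of $H_1$ that
restrict to an element of $\calq_0^+$, then $B^+ = \bigoplus_{\theta \in
\calq_1^+} B^+_\theta$. Moreover $B^+_{\id_{H_0}} = \F$, and $\dim
B^+_{\theta_0} < \infty$ for every $\theta_0 \in \calq_0^+$.

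\item[(RTA3)] The map $i$ fixes $H_1$ pointwise, and $i(B^\pm) \subset H_1
B^\mp$.
\end{enumerate}
It is \textit{discretely graded} if for each $\gamma \in \calq_0^+$, only
finitely many $\theta_0 \in \calq_0^+$ satisfy $\gamma \in \calq_0^+
\theta_0$.
\end{definition}

\textit{From now on, $A$ is a discretely graded RTA.} By (RTA3), $H_1$ is
commutative. Weights are $H_1$-weights unless we say otherwise, and $\pi :
\widehat{H_1} \to \widehat{H_0}$ is restriction.

\begin{definition}
An $H_0$-weight is \textit{free} if its stabilizer in the group generated
by $\calq_0^+$ is trivial. A weight $\la$ is free if $\pi(\la)$ is, and
$\hfree$ is the set of free weights. For free $H_0$-weights, write $\sigma
\leq \tau$ if $\tau \in \calq_0^+ * \sigma$. For free weights, write $\mu <
\la$ if $\pi(\mu) < \pi(\la)$. These define partial orders, by freeness and
(RTA2). A set of free weights is \textit{bounded} if there is a finite set
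$S$ of free $H_0$-weights such that each member $\mu$ satisfies $\pi(\mu)
\leq \tau$ for some $\tau \in S$.
\end{definition}

Let $N^+$ be the sum of the spaces $B^+_\theta$ with $\theta \in \calq_1^+$
and $\theta|_{H_0} \neq \id$, and set
\[
B := H_1 B^+, \qquad C := i(B^+), \qquad N^- := i(N^+).
\]
By (RTA2), $B^+ = \F \oplus N^+$ and $N^+$ is an ideal of $B^+$. Hence $C =
\F \oplus N^-$ and $N^-$ is an ideal of $C$. We use $C$ as the algebra of
lowering operators, because the axioms do not force $B^-$ to be spanned by
root vectors. (In $U(\mathfrak{sl}_2)$ one may take $B^- = \F[f+h]$.)

\begin{lemma}\label{Lbasic}\hfill
\begin{enumerate}
\item $B = B^+ H_1$ is a subalgebra, $H_1 N^+$ is an ideal of $B$ with
quotient $H_1$, and $A$ is a free right $B$-module.

\item $A = CB$. Root vectors with root $\theta$ send $M_\mu$ into
$M_{\theta * \mu}$, and $i(A_\theta) = A_{\theta^{-1}}$. In particular, a
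module generated by weight vectors is a weight module, and on free weights
$N^+$ strictly raises weights while $N^-$ strictly lowers them.

\item $B^+$ acts locally finitely on every weight $B$-module whose set of
weights is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
A root vector $b$ satisfies $b H_1 = H_1 b$; together with (RTA1), this
gives (1). Next, $B^- = i(i(B^-)) \subset i(H_1 B^+) = C H_1$, so $A = CB$.
If $b \in A_\theta$ then $hb = b\, \theta^{-1}(h)$ for $h \in H_1$. Apply
this identity to a weight vector, and apply $i$ to it, to get the rest of
(2).

For (3), let $x$ have weight $\mu$, and let $S$ be a bound. Suppose
$B^+_\theta x \neq 0$, and put $\theta_0 := \theta|_{H_0}$. Then $\gamma *
\pi(\mu) \in S$ for some $\gamma \in \calq_0^+ \theta_0$. There are finitely
many such $\gamma$ by freeness, hence finitely many such $\theta_0$ by
discreteness. Finally, $B^+_\theta$ lies in the finite-dimensional space
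$B^+_{\theta_0}$.
\end{proof}

\section{The BGG Category $\calo$}\label{So}

\begin{definition}
\textit{Category $\calo$} consists of the finitely generated weight
$A$-modules that have finite-dimensional weight spaces and a locally finite
action of $B^+$. The full subcategory of objects all of whose weights are
free (respectively, non-free) is denoted by $\calo[\hfree]$ (respectively,
$\calo[\widehat{H_1} \setminus \hfree]$).
\end{definition}

Morphisms are $A$-module maps. Since $A$ is spanned by root vectors whose
roots preserve $\hfree$ and its complement,
\begin{equation}\label{Efree}
\calo = \calo[\widehat{H_1} \setminus \hfree] \oplus \calo[\hfree].
\end{equation}
Note that finitely generated subquotients of objects of $\calo$ are again
in $\calo$.

\subsection{Verma modules and duality}\label{Sverma}

For a weight $\la$, let $\F_\la$ be the one-dimensional $B$-module of
weight $\la$ killed by $N^+$. The \textit{Verma module} is $M(\la) := A
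\otimes_B \F_\la$; it is nonzero by Lemma \ref{Lbasic}(1). Its nonzero
quotients are the \textit{highest weight modules} of highest weight $\la$.
Maps from $M(\la)$ to a module correspond to vectors of weight $\la$ killed
by $N^+$. A \textit{standard filtration} is a finite filtration whose
successive quotients are Verma modules.

Suppose $\la$ is free, and put $v_\la := 1 \otimes 1$. Then $M(\la) = \F
v_\la \oplus N^- v_\la$, so $\la$ has multiplicity one and all other weights
are less than $\la$. By freeness, each $H_0$-weight space lies in a single
space $i(B^+_{\theta_0}) v_\la$, so is finite-dimensional. Thus $M(\la) \in
\calo[\hfree]$ by Lemma \ref{Lbasic}(3). Proper submodules have zero
$\la$-weight space, so $M(\la)$ has a unique simple quotient $L(\la)$, and
$\End_A L(\la) = \F$. The $L(\la)$ are pairwise non-isomorphic, as $\la$ is
the greatest weight of $L(\la)$. They are all the simple objects of
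$\calo[\hfree]$: for a weight vector $x \neq 0$, the finite-dimensional
space $Bx$ has a maximal weight, and vectors of that weight are killed by
$N^+$.

If $M$ is any weight module with finite-dimensional weight spaces, define
\[
\ch M := \sum_\mu (\dim M_\mu) e^\mu, \qquad
M^\vee := \bigoplus_\mu M_\mu^*, \qquad (a \varphi)(m) := \varphi(i(a) m).
\]
By Lemma \ref{Lbasic}(2), $M^\vee$ is an $A$-module. The functor $\vee$ is
exact and contravariant, squares to the identity, and preserves characters.
Hence $L(\la)^\vee$ is simple with greatest weight $\la$, so $L(\la)^\vee
\cong L(\la)$. It follows that $M(\la)$ and $M(\la)^\vee$ have the same
simple subquotients.

A functional $\varphi \in M^\vee$ is killed by $N^+$ if and only if it
vanishes on $N^- M$. Since $\Hom_A(M, M(\nu)^\vee) \cong \Hom_A(M(\nu),
M^\vee)$, we obtain two descriptions of the same integer, for each free
weight $\nu$:
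\begin{equation}\label{Em}
m_\nu(M) := \dim (M / N^- M)_\nu = \dim \Hom_A(M, M(\nu)^\vee).
\end{equation}

\subsection{Linkage, Conditions (S), and the main result}\label{Smain}

\begin{definition}[\cite{Kh}]
\textit{Linkage} is the equivalence relation on $\hfree$ generated by the
pairs $(\la, \mu)$ such that $L(\mu)$ is a subquotient of $M(\la)$. Fix
$\la \in \hfree$.
\begin{enumerate}
\item $S^3(\la)$ is the linkage class of $\la$, and
\[
S^2(\la) := \pi(S^3(\la)), \qquad
S^1(\la) := \{ \pi(\mu) : \mu \in S^3(\la),\ \mu \leq \la \}.
\]
The center of $A$ preserves the line $M(\la)_\la$, so acts on $M(\la)$ by a
character $\chi_\la$. Let $S^4(\la)$ be the set of weights $\mu$ such that
the center acts on $M(\mu)$ by $\chi_\la$.

\item $S^m(A)$ is the set of $\la \in \hfree$ with $S^m(\la)$ finite.
\textit{Condition (S$m$)} says that $S^m(A) = \hfree$.

\item For $T \subset \hfree$, the full subcategory $\calo[T] \subset
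\calo[\hfree]$ consists of the objects whose simple subquotients are all of
the form $L(\mu)$ with $\mu \in T$. The \textit{blocks} are the categories
$\calo[S^3(\la)]$.
\end{enumerate}
\end{definition}

Central characters pass to subquotients, so $S^3(\la) \subset S^4(\la)$.
Therefore
\begin{equation}\label{Echain}
S^4(A) \subset S^3(A) \subset S^2(A) \subset S^1(A).
\end{equation}

Consider the category of finitely generated modules over a
finite-dimensional algebra $E$, with simple objects $L(\mu)$ and projective
covers $P(\mu)$ indexed by a poset. It is a \textit{highest weight category}
with standard objects $M(\mu)$ if there are surjections $P(\mu) \to M(\mu)
\to L(\mu)$, such that the first kernel is filtered by objects $M(\nu)$ with
$\nu > \mu$, and the second by objects $L(\nu)$ with $\nu < \mu$. This is the
dual form of \cite[Definition 3.1]{CPS}; in our case, $\vee$ interchanges the
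two forms. By \cite[Theorem 3.6]{CPS}, such a structure exists if and only
if $E$ is quasi-hereditary.

\begin{utheorem}\label{Tmain}
For every discretely graded RTA $A$,
\begin{equation}\label{Eblocks}
\calo = \calo[\widehat{H_1} \setminus \hfree] \oplus \bigoplus_\La
\calo[\La],
\end{equation}
where $\La$ runs over the linkage classes. Moreover:
\begin{enumerate}
\item Every object of $\calo[S^1(A)]$ has finite length. This category is
the direct sum of the categories $\calo[S^1(A) \cap \La]$, which are
abelian and self-dual.

\item If $\la \in S^2(A)$, then $\calo[S^3(\la)]$ is abelian and self-dual,
it has enough projectives, and all of its projectives have standard
filtrations.

\item If $\la \in S^3(A)$, then $\calo[S^3(\la)]$ is equivalent to the
category of finitely generated right modules over a finite-dimensional
quasi-hereditary algebra $E_\la$. It is a highest weight category with
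standard objects the Verma modules, and BGG Reciprocity holds:
\[
(P(\mu) : M(\nu)) = [M(\nu) : L(\mu)], \qquad \mu, \nu \in S^3(\la).
\]
\end{enumerate}
Under Condition (S$m$), part $\min(m,3)$ applies to every block of
$\calo[\hfree]$.
\end{utheorem}

\begin{remark}\label{Rcompare}
Theorem \ref{Tmain} contains the first main theorem of \cite{Kh}. There,
\eqref{Eblocks} is asserted under Condition (S3), and parts (2) and (3) are
asserted under the further hypothesis $\la \in \overline{S^2}(A)$. This
means that $\la \in S^2(A)$, and that $\mu \in S^1(A)$ whenever $\pi(\mu)$
lies between two elements of $S^2(\la)$.
\end{remark}

\subsection{Proof of the main result}\label{Sproof}

We start with the filtration on which everything else depends. Characters
are compared coefficient by coefficient.

\begin{prop}\label{Pkey}
Let $M \in \calo[\hfree]$.
\begin{enumerate}
\item $M$ has a finite filtration by highest weight modules, in which each
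highest weight $\nu$ occurs exactly $m_\nu(M)$ times. In particular, the
weights of $M$ are bounded.

\item We have
\begin{equation}\label{Eineq}
\ch M \leq \sum_\nu m_\nu(M) \ch M(\nu),
\end{equation}
with equality if and only if $M$ has a standard filtration. In any such
filtration, $M(\nu)$ occurs $m_\nu(M)$ times.
\end{enumerate}
\end{prop}

\begin{proof}\hfill
\begin{enumerate}
\item The module $M$ is generated by a finite-dimensional $B$-submodule
$V$, so $M = CBV = CV$. Choose weight vectors $v_1, \dots, v_n$ with $M =
\sum_j C v_j$ and with $n$ as small as possible. Number them so that their
weights $\nu_j$ satisfy: $\nu_k > \nu_j$ implies $k < j$.

We have $N^- M = \sum_k N^- v_k$, so the $v_j$ span $M / N^- M$. They form a
basis. Otherwise, a weight component of a linear relation would place some
$v_j$ in
\[
\sum_{k \neq j} \F v_k + \sum_{\nu_k > \nu_j} N^- v_k,
\]
and $v_j$ could be omitted. Hence $\nu$ occurs $m_\nu(M)$ times among the
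$\nu_j$.

Put $M_j := \sum_{k \leq j} C v_k$. A vector whose weight is greater than
$\nu_j$ lies in $\sum_{\nu_k > \nu_j} C v_k \subset M_{j-1}$. Thus $N^+ v_j
\subset M_{j-1}$, and so $A v_j = C(\F v_j + N^+ v_j) \subset M_j$. By
induction, each $M_j$ is a submodule. The quotient $M_j / M_{j-1}$ is
generated by the image of $v_j$, which is killed by $N^+$ and is nonzero by
minimality. So it is a highest weight module of highest weight $\nu_j$.

\item The surjections $M(\nu_j) \to M_j / M_{j-1}$ give \eqref{Eineq}, and
if equality holds then they are all isomorphisms. Conversely, suppose $M$
has a standard filtration in which $M(\nu)$ occurs $n_\nu$ times. The
functor $X \mapsto X / N^- X$ is right exact and sends $M(\nu)$ to a line of
weight $\nu$, so $m_\nu(M) \leq n_\nu$. Now
\[
\ch M \leq \sum_\nu m_\nu(M) \ch M(\nu) \leq \sum_\nu n_\nu \ch M(\nu) =
\ch M.
\]
Both inequalities are thus equalities, and $n_\nu = m_\nu(M)$ for all
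$\nu$. \qedhere
\end{enumerate}
\end{proof}

Call a module \textit{local} if it has a proper submodule containing all
other proper submodules.

\begin{cor}\label{Ckey}
Let $M \in \calo[\hfree]$.
\begin{enumerate}
\item If $M$ has a standard filtration, then so does every direct summand.
\item If $M$ is local with simple quotient $L(\mu)$, then $M \in
\calo[S^3(\mu)]$.
\end{enumerate}
\end{cor}

\begin{proof}
If $M = M' \oplus M''$, then the inequalities \eqref{Eineq} for $M'$ and
$M''$ add up to the one for $M$. This proves (1).

For (2), suppose $m_\nu(M) \neq 0$. By \eqref{Em} there is a nonzero map $M
\to M(\nu)^\vee$. Like every nonzero quotient of $M$, its image surjects
onto $L(\mu)$. So $L(\mu)$ is a subquotient of $M(\nu)^\vee$, hence of
$M(\nu)$, and $\nu \in S^3(\mu)$. By Proposition \ref{Pkey}(1), $M$ is
therefore filtered by quotients of Verma modules in $\calo[S^3(\mu)]$.
\end{proof}

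\begin{proof}[Proof of Theorem \ref{Tmain}]
We first show \eqref{Eblocks}. By \eqref{Efree}, it is enough to consider
$M \in \calo[\hfree]$. For a linkage class $\La$, let $M^\La$ be the sum of
all submodules whose simple subquotients have highest weights in $\La$. A
simple subquotient of a sum of submodules is a subquotient of one of them,
and every nonzero module has a simple subquotient. Hence the sum $M' :=
\sum_\La M^\La$ is direct, and there are no nonzero maps between distinct
blocks.

Suppose $M' \neq M$. Since $M$ is finitely generated, $M'$ lies in a maximal
submodule $Y$; say $M/Y \cong L(\mu)$. Choose $v \in M_\mu \setminus Y$ with
$\dim (Av)_\mu$ as small as possible. If a submodule $X \subset Av$ is not
contained in $Y$, then it surjects onto $L(\mu)$, and so contains some $w
\in M_\mu \setminus Y$. Minimality forces $(Aw)_\mu = (Av)_\mu$, whence $v
\in X$ and $X = Av$. Thus $Av$ is local with simple quotient $L(\mu)$. By
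Corollary \ref{Ckey}(2), $v \in M' \subset Y$, a contradiction. Therefore $M
= \bigoplus_\La M^\La$. As $M$ is finitely generated, so is each summand,
and only finitely many are nonzero. This proves \eqref{Eblocks}.
\begin{enumerate}
\item Let $\nu \in S^1(A)$. Every nonzero subquotient of $M(\nu)$ has a
simple subquotient $L(\kappa)$ with $\pi(\kappa) \in S^1(\nu)$. So the length
of $M(\nu)$ is at most $\sum_{\sigma \in S^1(\nu)} \dim M(\nu)_\sigma$, which
is finite.

Now let $T \subset S^1(A)$ and $M \in \calo[T]$. The highest weights in
Proposition \ref{Pkey}(1) lie in $T$, so $M$ has finite length. Its
submodules are then finitely generated, so $\calo[T]$ is abelian. The dual
$M^\vee$ has the same composition factors and the same bounded set of
weights as $M$, so it lies in $\calo[T]$ by Lemma \ref{Lbasic}(3). The
direct sum decomposition follows from \eqref{Eblocks}.

\item Put $\La := S^3(\la)$. Since $\pi(\La)$ is finite, $\La \subset
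S^1(A)$, and the previous part applies to $\calo[\La]$. Let $J$ be the
bounded set of free weights $\kappa$ such that $\pi(\kappa) \leq \tau$ for
some $\tau \in \pi(\La)$. By Proposition \ref{Pkey}(1), it contains the
weights of all objects of $\calo[\La]$.

Fix $\mu \in \La$. In the $B$-module $B \otimes_{H_1} \F_\mu$, the weight
spaces with weights outside $J$ span a submodule, because $N^+$ raises
weights. The quotient $W$ is generated over $B^+$ by one vector, so is
finite-dimensional by Lemma \ref{Lbasic}(3). A vector of maximal weight
spans a $B$-submodule, so $W$ has a finite filtration with quotients of the
form $\F_\nu$, $\nu \in J$. Since $A$ is free over $B$, the weight module
$U := A \otimes_B W$ has a standard filtration, and hence lies in
$\calo[\hfree]$. Set $Q(\mu) := U^\La$. For $N \in \calo[\La]$ we have,
naturally in $N$,
\[
\Hom_A(Q(\mu), N) = \Hom_A(U, N) = \Hom_B(W, N) = N_\mu.
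\]
Thus $Q(\mu)$ is projective in $\calo[\La]$. It has a standard filtration by
Corollary \ref{Ckey}(1).

By Proposition \ref{Pkey}(1), each $N \in \calo[\La]$ is generated by
finitely many vectors with weights in $\La$. So $N$ is a quotient of a
finite direct sum of modules $Q(\mu)$. If $N$ is projective then it is a
summand of that sum, and Corollary \ref{Ckey}(1) applies once more.

\item Now $\La = S^3(\la)$ is finite, so $Q := \bigoplus_{\mu \in \La}
Q(\mu)$ is a projective generator of the finite length abelian category
$\calo[\La]$. The algebra $E_\la := \End_A(Q)$ has dimension $\sum_{\mu \in
\La} \dim Q_\mu < \infty$. By Morita theory (see \cite[Chapter II]{Ba}),
$\Hom_A(Q,-)$ is an equivalence onto the finitely generated right
$E_\la$-modules. In particular, $L(\mu)$ has a projective cover $P(\mu)$,
and $\dim \Hom_A(P(\mu), N) = [N : L(\mu)]$ because $\End_A L(\mu) = \F$.

By part (2), $P(\mu)$ has a standard filtration, necessarily with highest
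weights in $\La$. For $\nu \in \La$, Proposition \ref{Pkey}(2) and
\eqref{Em} give
\[
(P(\mu) : M(\nu)) = \dim \Hom_A(P(\mu), M(\nu)^\vee) = [M(\nu) : L(\mu)].
\]
This number is $1$ if $\nu = \mu$, and is $0$ unless $\nu \geq \mu$. The top
quotient of the filtration is $M(\mu)$, since $L(\mu)$ is the only simple
quotient of $P(\mu)$. So the others are $M(\nu)$ with $\nu > \mu$. Finally,
the kernel of $M(\mu) \to L(\mu)$ has only weights less than $\mu$. Hence
$\calo[\La]$ is a highest weight category, and $E_\la$ is quasi-hereditary.
\end{enumerate}
The last assertion of the theorem follows from \eqref{Echain}.
\end{proof}

\section{Concluding example}\label{Sex}

We end with a finite block to which Theorem \ref{Tmain}(3) applies, but
which fails the extra hypothesis in Remark \ref{Rcompare}.

\begin{exam}[{\em A generalized Weyl algebra}]\label{Egwa}
Let $H_0 = H_1$ be the algebra of functions $\Z \to \F$, let $\theta(h)(n)
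:= h(n-1)$, and let $\zeta$ be the indicator function of $\{ 0, 2 \}$.
Define $A$ by adjoining generators $u,d$ with relations
\[
uh = \theta(h) u, \qquad hd = d\, \theta(h) \quad (h \in H_1), \qquad
ud - du = \zeta - \theta(\zeta).
\]
By \cite[Section 8.1]{Kh}, this is an RTA with $B^+ = \F[u]$, $B^- = \F[d]$,
and $\calq_0^+ = \{ \theta^k : k \geq 0 \}$; it is visibly discretely graded.
Evaluation at $n$ is a free weight $\la_n$, and $\theta * \la_n = \la_{n+1}$.

The element $du + \zeta = ud + \theta(\zeta)$ is central, and acts on
$M(\la_n)$ by $\zeta(n)$. So $\zeta$ takes the same value on linked weights.
Moreover,
\[
du \cdot d^k v_{\la_n} = (\zeta(n) - \zeta(n-k))\, d^k v_{\la_n},
\]
and $d$ acts injectively on $M(\la_n)$. Thus $u$ kills $d^k v_{\la_n}$
whenever $\zeta(n) = \zeta(n-k)$. It follows that the $\la_n$ form two
linkage classes, $\{ \la_0, \la_2 \}$ and $\{ \la_n : n \neq 0, 2 \}$.

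Now $\la_0 < \la_1 < \la_2$ and $S^1(\la_1)$ is infinite, so $\la_0 \in
S^3(A) \setminus \overline{S^2}(A)$. For $\mu = \la_0$, the module $U$ in
the proof of Theorem \ref{Tmain}(2) is filtered by $M(\la_0)$, $M(\la_1)$,
and $M(\la_2)$, and has infinite length. The decomposition \eqref{Eblocks}
splits off $M(\la_1)$, and what remains is the projective cover of
$L(\la_0)$ in its block.
\end{exam}

\end{document}
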